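\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\rmL}{\mathrm L}
\newcommand{\rmH}{\mathrm H}
\newcommand{\rmW}{\mathrm W}
\newcommand{\rmC}{\mathrm C}
\newcommand{\BCw}{\mathrm{BC_w}}
\newcommand{\uloc}{\mathrm{uloc}}
\newcommand{\Neum}{\mathrm N}
\newcommand{\free}{\mathrm{free}}
\newcommand{\D}{\mathrm D}
\newcommand{\Diss}{\mathcal D}
\newcommand{\dx}{\;\mathrm dx}
\newcommand{\dt}{\;\mathrm dt}
\newcommand{\dtau}{\;\mathrm d\tau}
\newcommand{\dtx}{\;\mathrm d(t,x)}
\newcommand{\ds}{\;\mathrm ds_x}
\newcommand{\n}{\mathbf n}
\newcommand{\vel}{\mathbf v}
\newcommand{\uel}{\mathbf u}
\newcommand{\jj}{\mathbf j}
\newcommand{\J}{\tilde{\mathbf J}}
\newcommand{\Str}{\mathbf S}
\newcommand{\bpsi}{\bm\psi}
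\newcommand{\btau}{\bm\tau}
\newcommand{\mj}{m_{\mathrm j}}
\newcommand{\mr}{m_{\mathrm r}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\mean}[1]{\langle#1\rangle}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Two-Phase Flows with Phase Transition: A Short Existence Proof]{Diffuse Interface Models with Phase Transition:\\ A Short Proof of Existence of Weak Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two quasi-incompressible models for two-phase flows with unmatched densities, phase transition, and a singular free energy are considered. Their global weak solvability was established by Abels, Garcke, and Wittmann. Here, both existence theorems are obtained in full from one short argument. Once the pressure is eliminated, the models take a common form, which is discretized in the variables dual to the total energy. Each time step is solved by Brouwer's fixed point theorem, and the limit passage rests on weak compactness and Rellich's theorem. Subgradient theory, the Leray--Schauder principle, and the Aubin--Lions lemma are not needed.
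\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When two incompressible fluids of different densities are converted into each other, the volume they occupy changes locally. In a diffuse interface description, the velocity of the mixture is therefore not solenoidal, and the pressure enters the equation for the phase field. At first sight, this makes the existence theory harder than for flows without phase transition. This note shows that the coupling can be used to shorten the analysis.

\head{Background.}
Thermodynamically consistent models for unmatched densities were proposed by Lowengrub \& Truskinovsky \cite{LT} with a mass averaged velocity, and by Abels, Garcke \& Gr\"un \cite{AGG} with a volume averaged one. Weak solutions to the first model were constructed in \cite{Abels} for a modified gradient energy. The second model was treated by Abels, Depner \& Garcke \cite{ADG}, who combined an implicit time discretization with the Leray--Schauder principle and the subgradient theory of \cite{AW}. This remains a standard approach, see for instance \cite{Stange}.

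Phase transitions are included in the mass averaged model of Aki et al.~\cite{Aki}. Abels, Garcke \& Wittmann \cite{AGW} derived a volume averaged counterpart. They proved existence of weak solutions to it and to the quasi-stationary version of the model in \cite{Aki}, carrying out the strategy of \cite{ADG} once for each system. More recently, Fei et al.~\cite{FFLW} solved an instationary mass averaged model on the torus for potentials that blow up at the pure phases, and Han \& Sarkar \cite{HS} treated a Darcy model with the logarithmic potential. These works do not cover the theorems of \cite{AGW}, of which we know no other proof.

\head{The two models of interest.}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded domain with outer unit normal $\n$, and let $Q=(0,\infty)\times\Omega$. The specific densities $\tilde\rho_+\neq\tilde\rho_-$ of the fluids are positive constants, and
\[
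b_\pm=\tfrac{\tilde\rho_+\pm\tilde\rho_-}{2},\qquad
c_\pm=\tfrac1{\tilde\rho_+}\pm\tfrac1{\tilde\rho_-},\qquad
\alpha=\tfrac{c_-}{c_+}=-\tfrac{b_-}{b_+},\qquad
\beta=\tfrac1{b_+}.
\]
Density and viscous stress depend on the phase field $\varphi$ through
\[
\rho=\rho(\varphi)=b_++b_-\varphi,\qquad
\Str(\varphi,\D\vel)=2\nu(\varphi)\D\vel+\eta(\varphi)(\nabla\cdot\vel)\mathbf I,
\]
where $\D\vel$ is the symmetric part of $\nabla\vel$.

\textit{Model I:} With $\J=-b_-\mj(\varphi)\nabla\mu$, the volume averaged velocity $\vel$, the pressure $\lambda$, the chemical potential $\mu$, and $\varphi$ satisfy in $Q$
\begin{equation}\label{eq:I}
\begin{aligned}
\partial_t(\rho\vel)+\nabla\cdot\big(\vel\otimes(\rho\vel+\J)\big)-\nabla\cdot\Str(\varphi,\D\vel)+\nabla\lambda&=-\varphi\nabla\mu,\\
-\alpha\mr(\varphi)(\mu+\alpha\lambda)&=\nabla\cdot\vel,\\
\partial_t\varphi+\nabla\cdot(\varphi\vel)-\nabla\cdot(\mj(\varphi)\nabla\mu)+\mr(\varphi)(\mu+\alpha\lambda)&=0,\\
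F'(\varphi)-\Delta\varphi&=\mu,
\end{aligned}
\end{equation}
with $\vel=0$ and $\partial_\n\varphi=\partial_\n\mu=0$ on $\partial\Omega$, and $(\vel,\varphi)|_{t=0}=(\vel_0,\varphi_0)$.

\textit{Model II:} The mass averaged velocity $\uel$, the pressure $\lambda$, the modified chemical potential $\omega$, and $\varphi$ satisfy in $Q$
\begin{equation}\label{eq:II}
\begin{aligned}
-\nabla\cdot\Str(\varphi,\D\uel)+\beta\rho\nabla\lambda&=-\varphi\nabla\omega,\\
\partial_t\rho+\nabla\cdot(\rho\uel)&=0,\\
\partial_t\varphi+\nabla\cdot(\varphi\uel)&=c_+^2\big(\nabla\cdot(\mj(\varphi)\nabla\omega)-\mr(\varphi)\omega\big),\\
F'(\varphi)-\Delta\varphi+\alpha\lambda&=\omega,
\end{aligned}
\end{equation}
with $\n\cdot\uel=0$, $(\Str\n)_{\btau}=-\gamma\uel_{\btau}$, and $\partial_\n\varphi=\partial_\n\omega=0$ on $\partial\Omega$, and $\varphi|_{t=0}=\varphi_0$. The index $\btau$ marks tangential parts. In both models, the free energy is
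\[
E_\free(\varphi)=\int_\Omega F(\varphi)+\frac{\abs{\nabla\varphi}^2}{2}\dx.
\]

\head{Main results.}
We give a new proof of Theorems~1.1 and~1.2 of \cite{AGW}, with the same notion of solution. In both statements, $\varphi_0\in\rmH^1(\Omega)$ satisfies $\abs{\varphi_0}\le1$ a.e., and its mean value $m$ lies in $(-1,1)$.

\begin{theorem}\label{thm:I}
Assume \eqref{A1}--\eqref{A3}. For every $\vel_0\in\rmL^2(\Omega)^d$, system \eqref{eq:I} has a weak solution according to Definition~\ref{def:I}.
\end{theorem}

\begin{theorem}\label{thm:II}
Assume \eqref{A1}--\eqref{A4}. Then system \eqref{eq:II} has a weak solution according to Definition~\ref{def:II}.
\end{theorem}

The proof rests on three observations.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Since $\alpha\ne0$, the pressure can be expressed through the other unknowns. The two models then have the same form and can be treated together.
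\item In the time-discrete problem, we take a finite-dimensional unknown: $(\vel,\mu-b_-\abs\vel^2/2)$ in Model~I and $\omega-\alpha\lambda$ in Model~II. The phase field is computed from it by solving a semilinear Neumann problem exactly. The energy estimate then supplies the hypothesis of Brouwer's theorem. Moreover, the Neumann problem has bounded data, so its solution stays away from $\pm1$ and can be found without subgradients.
\item Weak convergence of the fluxes implies weak convergence of $\varphi$ and $\rho\vel$ at \emph{every} time. This one fact yields compactness, weak continuity, and the initial values.
\end{enumerate}
Besides the tools named in the abstract, we thus dispense with the following steps of \cite{AGW}: the smoothing of $\varphi_0$, the elliptic bootstrap for the chemical potential, the artificial pressure damping, and the piecewise linear interpolants.

Several ingredients are borrowed. For mass averaged models, the elimination of the pressure is due to Fei et al.~\cite{FFHL,FFLW}. Regarding $\varphi$ as a function of $\mu$ within a time step is the idea of Han \& Wang \cite{HW}; it is used with the Browder--Minty theorem in \cite{HS}, the closest precursor of our construction. Approximation in dual variables is familiar from J\"ungel's method \cite{Juengel}, and a chemical potential shifted by the kinetic energy appears in the schemes of Giesselmann, Makridakis \& Pryer \cite{GMP}. We also use the convex splitting of \cite{ES,Eyre}, the $\rmL^p$-estimate of Brezis \& Strauss \cite{BS}, and a comparison with the pure phases in the spirit of Blowey \& Elliott \cite{BE}. The test function for the pressure in Model~II is the one from \cite{Abels,AGW}. All steps taken from these sources are proved below.

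\head{Outline.}
Section~\ref{sec:prelim} contains the assumptions and two auxiliary lemmas. The common form of the models is derived in Section~\ref{sec:reform}, and both theorems are proved in Section~\ref{sec:existence}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $(\cdot,\cdot)$ for the integral over $\Omega$ of a scalar product, $\norm{\cdot}_p$ for the norm of $\rmL^p(\Omega)$, and $p'$ for the dual exponent. The mean value of $y$ is $\mean y$, and $P_0y=y-\mean y$. Our convention for tensors is $(\vel\otimes\jj):\nabla\bpsi=\sum_{i,l}v_ij_l\partial_l\psi_i$.

The subscripts in $\rmW^{2,p}_\Neum(\Omega)$ and in $\rmW^{1,p}_\n(\Omega)$, $\rmH^1_\n(\Omega)$ indicate the boundary conditions $\partial_\n y=0$ and $\n\cdot\bpsi=0$, respectively. For a Banach space $Z$, the space $\BCw(Z)$ consists of the bounded, weakly continuous maps $[0,\infty)\to Z$. The space $\rmL^2_\uloc(Z)$ is normed by $\sup_{t\ge0}\norm{y}_{\rmL^2(t,t+1;Z)}$. Finally, $Q_T=(0,T)\times\Omega$, where $T<\infty$ is always arbitrary.

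\subsection{General Assumptions}

\begin{enumerate}[label=$(\mathbf{A\arabic*})$,ref=$\mathbf{A\arabic*}$]
\item\label{A1} $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded domain of class $\rmC^2$.
\item\label{A2} $F\in\rmC([-1,1])\cap\rmC^2((-1,1))$, $F''$ is bounded from below, and $F'(s)\to\pm\infty$ as $s\to\pm1$.
\item\label{A3} $\mj,\mr,\nu,\eta\colon\R\to\R$ are continuous and lie between two positive constants.
\item\label{A4} $\gamma>0$.
\end{enumerate}
These are the assumptions of \cite{AGW}, except that we do not need $\mj\in\rmC^1(\R)$. We fix $\kappa>0$ so large that $F_0(s)=F(s)+\frac\kappa2s^2$ satisfies $F_0''\ge1$. Then $f=F_0'$ is an increasing bijection from $(-1,1)$ onto $\R$. We put $E_0(\varphi)=E_\free(\varphi)+\frac\kappa2\norm\varphi_2^2$.

\subsection{Preliminary Results}

Apart from basic functional analysis and the Sobolev, Poincar\'e, and Rellich theorems, we rely on the following classical facts.
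\begin{enumerate}[label=(T\arabic*),ref=T\arabic*]
\item\label{T:Korn} \emph{Korn's inequality} \cite[Ch.~III]{DL}: $\norm\vel_{\rmH^1}\le C(\norm{\D\vel}_2+\norm\vel_{\rmL^2(\partial\Omega)})$ for $\vel\in\rmH^1(\Omega)^d$.
\item\label{T:Neum} \emph{Neumann problem} \cite[Ch.~2]{Grisvard}: If $z\in\rmH^1(\Omega)$ and $q\in\rmL^\infty(\Omega)$ satisfy $(\nabla z,\nabla\chi)=(q,\chi)$ for all $\chi\in\rmH^1(\Omega)$, then $z\in\rmW^{2,p}_\Neum(\Omega)$ and $\norm{P_0z}_{\rmW^{2,p}}\le C_p\norm q_p$ for $1<p<\infty$.
\item\label{T:Brouwer} \emph{Brouwer's theorem} \cite[\S9.1]{Evans}: If $Z$ is finite-dimensional, $\mathcal P\colon Z\to Z'$ is continuous, and $\{z:\mathcal P(z)[z]\le0\}$ is bounded, then $\mathcal P$ has a zero.
\item\label{T:prod} On a finite measure space, let $c_n\to c$ in measure with $\sup_n\norm{c_n}_{\rmL^\infty}<\infty$, and let $y_n\wto y$ in $\rmL^2$. Then $c_ny_n\wto cy$ in $\rmL^2$, because $c_n\chi\to c\chi$ in $\rmL^2$ for each $\chi\in\rmL^2$.
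\end{enumerate}

\head{A semilinear Neumann problem.}
The singular potential is handled by the next lemma.

\begin{lemma}\label{lem:R}
For each $g\in\rmL^\infty(\Omega)$, there is a unique $\varphi=R(g)\in\rmH^1(\Omega)$ with $\norm\varphi_\infty<1$ and
\begin{equation}\label{eq:R}
(\nabla\varphi,\nabla\chi)+(f(\varphi),\chi)=(g,\chi)\quad\text{for all }\chi\in\rmH^1(\Omega).
\end{equation}
The map $R$ is Lipschitz continuous with respect to $\norm\cdot_2$. Moreover, $\varphi\in\rmW^{2,p}_\Neum(\Omega)$ and
\begin{align}
\norm\varphi_{\rmW^{2,p}}+\norm{f(\varphi)}_p&\le C_p(1+\norm g_p)&&\text{for }1<p<\infty,\label{eq:Rp}\\
(g,\xi-\varphi)&\le E_0(\xi)-E_0(\varphi)&&\text{for }\xi\in\rmH^1(\Omega),\ \abs\xi\le1.\label{eq:Rconv}
\end{align}
\end{lemma}

\begin{proof}
Define $s_\pm\in(-1,1)$ by $f(s_\pm)=\pm\norm g_\infty$. Let $\tilde f\colon\R\to\R$ be the continuous function that equals $f$ on $[s_-,s_+]$ and has slope one elsewhere. With $\tilde f$ in place of $f$, \eqref{eq:R} is the Euler--Lagrange equation of a convex, coercive, differentiable functional on $\rmH^1(\Omega)$, so it has a solution $\varphi$. On $\{\varphi>s_+\}$ we have $\tilde f(\varphi)>g$. Testing with $(\varphi-s_+)_+$ therefore gives $\varphi\le s_+$, and likewise $\varphi\ge s_-$. Thus $\varphi$ solves \eqref{eq:R}.

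As $f'\ge1$, two solutions with data $g_1,g_2$ satisfy $\norm{\varphi_1-\varphi_2}_{\rmH^1}^2\le(g_1-g_2,\varphi_1-\varphi_2)$. This proves uniqueness and Lipschitz continuity. Next, $\chi=f(\varphi)(f(\varphi)^2+\varepsilon)^{(p-2)/2}$ is an increasing $\rmC^1$-function of $\varphi$, so that $\nabla\varphi\cdot\nabla\chi\ge0$. Inserting it in \eqref{eq:R} and letting $\varepsilon\to0$ yields $\norm{f(\varphi)}_p^p\le\norm g_p\norm{f(\varphi)}_p^{p-1}$. Now \eqref{eq:Rp} follows from \eqref{T:Neum}. Finally, \eqref{eq:Rconv} follows from \eqref{eq:R} with $\chi=\xi-\varphi$ and convexity.
\end{proof}

\head{Convergence at every time.}
For $t\ge0$ and $N\in\N$, let $t_N=\lceil Nt\rceil/N$.

\begin{lemma}\label{lem:time}
Let $Y$ be a Hilbert space embedded densely in $H=\rmL^2(\Omega)^n$, and let $Y_1\subset Y_2\subset\dots$ be subspaces whose union is dense in $Y$. Let $y_0\in H$, let $y^N(t)\in H$ be bounded uniformly in $N$ and $t\ge0$, and let $G^N\wto G$ in $\rmL^2(0,\infty;Y')$. Assume that
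\[
(y^N(t)-y_0,\zeta)=\int_0^{t_N}G^N[\zeta]\dtau\quad\text{for all }t\ge0,\ \zeta\in Y_N.
\]
Then there is $y\in\BCw(H)$ with $y(0)=y_0$ such that $y^N(t)\wto y(t)$ in $H$ for every $t\ge0$, and
\[
\int_0^\infty(y,\partial_t\zeta)+G[\zeta]\dt=0\quad\text{for all }\zeta\in\rmC_0^\infty((0,\infty);Y).
\]
\end{lemma}

\begin{proof}
For fixed $t$ and $\zeta\in\bigcup_lY_l$, the integral in the hypothesis tends to $\int_0^tG[\zeta]\dtau$, as the part over $(t,t_N)$ is $O(N^{-1/2})$. These $\zeta$ are dense in $H$. Hence the bounded sequence $y^N(t)$ has a weak limit $y(t)$, and $y(t)=y_0+\int_0^tG\dtau$ in $Y'$. This formula gives the initial value and the last identity. Together with the bound in $H$, it also gives weak continuity in $H$.
\end{proof}

\section{Reformulation of the Models}\label{sec:reform}

The computations in this section motivate the definitions; they are reversed rigorously in Subsections~\ref{sub:I} and~\ref{sub:II}. Put
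\[
a(s)=s-\frac1\alpha=\frac{\rho(s)}{b_-}.
\]
Since $\rho\ge\min\{\tilde\rho_+,\tilde\rho_-\}$ on $[-1,1]$, both $a$ and $1/a$ are bounded and Lipschitz continuous there.

\head{Model I.}
The second equation of \eqref{eq:I} is equivalent to
\begin{equation}\label{eq:lambda}
\lambda=-\frac\mu\alpha-\frac{\nabla\cdot\vel}{\alpha^2\mr(\varphi)}.
\end{equation}
Hence $\nabla\lambda+\varphi\nabla\mu$ is the sum of $a(\varphi)\nabla\mu$ and a bulk viscosity term, and $\mr(\varphi)(\mu+\alpha\lambda)=-\nabla\cdot\vel/\alpha$. We set $\delta=1$ and $X=\rmH^1_0(\Omega)^d$. For $U=\vel$ and $\Psi=\bpsi$ in $X$, let
\[
B_\varphi(U,\Psi)=(\Str(\varphi,\D\vel),\nabla\bpsi)+\Big(\frac{\nabla\cdot\vel}{\alpha^2\mr(\varphi)},\nabla\cdot\bpsi\Big).
\]

\head{Model II.}
We write $\vel$ for $\uel$ and introduce $\mu=\omega-\alpha\lambda$. As $\beta\rho=-\alpha a(\varphi)$, we have $\beta\rho\nabla\lambda+\varphi\nabla\omega=a(\varphi)\nabla\mu+\nabla\omega/\alpha$. The continuity equation reads $\partial_t\varphi+\nabla\cdot(a(\varphi)\vel)=0$, and it turns the third equation of \eqref{eq:II} into
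\[
\nabla\cdot\vel/\alpha=c_+^2\big(\nabla\cdot(\mj(\varphi)\nabla\omega)-\mr(\varphi)\omega\big).
\]
We set $\delta=0$ and $X=\rmH^1_\n(\Omega)\times\rmH^1(\Omega)$. For $U=(\vel,\omega)$ and $\Psi=(\bpsi,\chi)$ in $X$, let
\begin{align*}
B_\varphi(U,\Psi)&=(\Str(\varphi,\D\vel),\nabla\bpsi)+\gamma\int_{\partial\Omega}\vel_{\btau}\cdot\bpsi_{\btau}\ds+\frac1\alpha\big((\nabla\omega,\bpsi)-(\vel,\nabla\chi)\big)\\
&\quad+c_+^2(\mj(\varphi)\nabla\omega,\nabla\chi)+c_+^2(\mr(\varphi)\omega,\chi).
\end{align*}

\head{The common form.}
From now on, $\vel$ and $\bpsi$ denote the velocity parts of $U$ and $\Psi$, and terms with the factor $\delta$ are absent in Model~II. Both models become
\begin{equation}\label{eq:common}
\begin{aligned}
&\delta\big(\partial_t(\rho\vel)+b_-\nabla\cdot(\vel\otimes\jj),\bpsi\big)+B_\varphi(U,\Psi)+(a(\varphi)\nabla\mu,\bpsi)=0\quad\text{for all }\Psi,\\
&\partial_t\varphi+\nabla\cdot\jj=0,\qquad \jj=a(\varphi)\vel-\delta\mj(\varphi)\nabla\mu,\qquad\mu=F'(\varphi)-\Delta\varphi.
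\end{aligned}
\end{equation}
The corresponding energy and dissipation are
\[
E(\vel,\varphi)=\delta\int_\Omega\rho(\varphi)\frac{\abs\vel^2}2\dx+E_\free(\varphi),\qquad
\Diss_\varphi(U,\mu)=B_\varphi(U,U)+\delta(\mj(\varphi)\nabla\mu,\nabla\mu).
\]
The forms $B_\varphi$ are bounded on $X$, uniformly in $\varphi$. By \eqref{T:Korn}, there is $c>0$ independent of $\varphi$ with
\begin{equation}\label{eq:coercive}
B_\varphi(U,U)\ge c\norm U_X^2,\qquad\Diss_\varphi(U,\mu)\ge c\big(\norm U_X^2+\delta\norm{\nabla\mu}_2^2\big).
\end{equation}

\section{Existence of Weak Solutions}\label{sec:existence}

\subsection{Definition of Weak Solutions}

In Model~I, we call $p\in[2,\infty)$ \emph{admissible} if $d=2$ or $p\le6$. In Model~II, $p$ is \emph{admissible} if $\frac{2d}{d+2}<p<\frac d{d-1}$. In both models, we require for all admissible $p$ that
\begin{equation}\label{eq:phiclass}
\varphi\in\BCw(\rmH^1(\Omega))\cap\rmL^2_\uloc(\rmW^{2,p}_\Neum(\Omega)),\quad F'(\varphi)\in\rmL^2_\uloc(\rmL^p(\Omega)),\quad\varphi(0)=\varphi_0.
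\end{equation}
The following definitions are those of \cite{AGW}. The coefficients are evaluated at $\varphi$, and the energy inequalities are required for $s=0$ and almost all $s>0$, and for all $t\ge s$.

\begin{definition}\label{def:I}
A \emph{weak solution of \eqref{eq:I}} consists of $\varphi$ as in \eqref{eq:phiclass} and
\begin{gather*}
\vel\in\BCw(\rmL^2(\Omega)^d)\cap\rmL^2(0,\infty;\rmH^1_0(\Omega)^d),\qquad\lambda\in\rmL^2_\uloc(\rmL^2(\Omega)),\\
\mu\in\rmL^2_\uloc(\rmH^1(\Omega))\quad\text{with }\nabla\mu\in\rmL^2(Q)^d,
\end{gather*}
such that $\vel(0)=\vel_0$, the second and fourth equations of \eqref{eq:I} hold a.e.~in $Q$,
\begin{gather}
\int_Q-\rho\vel\cdot\partial_t\bpsi+\big(\Str-\vel\otimes(\rho\vel+\J)\big):\nabla\bpsi-\lambda\nabla\cdot\bpsi+\varphi\nabla\mu\cdot\bpsi\dtx=0,\label{eq:Ia}\\
\int_Q-\varphi\partial_t\zeta-\varphi\vel\cdot\nabla\zeta+\mj\nabla\mu\cdot\nabla\zeta+\mr(\mu+\alpha\lambda)\zeta\dtx=0\label{eq:Ib}
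\end{gather}
for all $\bpsi\in\rmC_0^\infty(Q)^d$ and $\zeta\in\rmC_0^\infty((0,\infty)\times\overline\Omega)$, and
\[
E(\vel(t),\varphi(t))+\int_s^t\!\!\int_\Omega\Str:\D\vel+\mj\abs{\nabla\mu}^2+\mr(\mu+\alpha\lambda)^2\dx\dtau\le E(\vel(s),\varphi(s)).
\]
\end{definition}

\begin{definition}\label{def:II}
A \emph{weak solution of \eqref{eq:II}} consists of $\varphi$ as in \eqref{eq:phiclass} and
\[
\uel\in\rmL^2(0,\infty;\rmH^1_\n(\Omega)),\qquad\lambda\in\rmL^2_\uloc(\rmL^p(\Omega)),\qquad\omega\in\rmL^2(0,\infty;\rmH^1(\Omega))
\]
for all admissible $p$, such that the fourth equation of \eqref{eq:II} holds a.e.~in $Q$,
\begin{gather}
\int_Q\Str:\nabla\frac{\bpsi}\rho-\beta\lambda\nabla\cdot\bpsi+\frac\varphi\rho\nabla\omega\cdot\bpsi\dtx+\int_0^\infty\!\!\int_{\partial\Omega}\frac\gamma\rho\uel_{\btau}\cdot\bpsi_{\btau}\ds\dt=0,\label{eq:IIa}\\
\int_Q-\rho\partial_t\zeta+\nabla\cdot(\rho\uel)\zeta\dtx=0,\label{eq:IIb}\\
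\int_Q-\varphi\partial_t\zeta-\varphi\uel\cdot\nabla\zeta+c_+^2\mj\nabla\omega\cdot\nabla\zeta+c_+^2\mr\omega\zeta\dtx=0\label{eq:IIc}
\end{gather}
for all $\bpsi\in\rmC_0^\infty((0,\infty);\rmW^{1,p'}_\n(\Omega))$ and $\zeta\in\rmC_0^\infty((0,\infty);\rmH^1(\Omega))$, and
\begin{multline*}
E_\free(\varphi(t))+\int_s^t\!\!\int_\Omega\Str:\D\uel+c_+^2\mj\abs{\nabla\omega}^2+c_+^2\mr\omega^2\dx\dtau\\
+\int_s^t\!\!\int_{\partial\Omega}\gamma\abs{\uel_{\btau}}^2\ds\dtau\le E_\free(\varphi(s)).
\end{multline*}
\end{definition}

\subsection{Implicit Time Discretization}

Let $N\in\N$ and $h=1/N$. Let $W_N$ be the space of polynomials of degree at most $N$; the union of these spaces is dense in $\rmH^1(\Omega)$. In Model~I, let $X_N$ be the span of the first $N$ members of a fixed sequence in $\rmC_0^\infty(\Omega)^d$ that is dense in $\rmH^3_0(\Omega)^d$. In Model~II, let $X_N=X$.

\begin{definition}
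Let $\vel_k\in\rmL^2(\Omega)^d$ and $\varphi_k\in\rmH^1(\Omega)$ with $\abs{\varphi_k}\le1$ and $\mean{\varphi_k}=m$ be given, and let $\rho_k=\rho(\varphi_k)$. With each $(U,\theta)\in X_N\times W_N$ we associate
\begin{gather*}
\mu=\theta+\delta b_-\frac{\abs\vel^2}2\in\rmC^\infty(\overline\Omega),\qquad\varphi=R(\mu+\kappa\varphi_k),\qquad\rho=\rho(\varphi),\\
\jj=a(\varphi_k)\vel-\delta\mj(\varphi_k)\nabla\mu,\qquad\Diss=\Diss_{\varphi_k}(U,\mu).
\end{gather*}
The \emph{time-discrete system} for $(U,\theta)$ is
\begin{align}
\delta(\rho\vel-\rho_k\vel_k,\bpsi)-h\delta b_-(\vel\otimes\jj,\nabla\bpsi)+hB_{\varphi_k}(U,\Psi)+h(a(\varphi_k)\nabla\mu,\bpsi)&=0,\label{eq:S1}\\
(\varphi-\varphi_k,\zeta)-h(\jj,\nabla\zeta)&=0\label{eq:S2}
\end{align}
for all $(\Psi,\zeta)\in X_N\times W_N$. The sum of the two left-hand sides is denoted by $\mathcal P(U,\theta)[\Psi,\zeta]$.
\end{definition}

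The following estimates serve twice: first to solve this system, and then to pass to the limit. No constant $C$ or $C_p$ below depends on $N$ or $k$.

\begin{lemma}\label{lem:est}
Let $(U,\theta)\in X_N\times W_N$, and in Model~II assume \eqref{eq:S1}. Then, for all admissible $p$,
\begin{align}
\mathcal P(U,\theta)[U,\theta]&\ge\frac\delta2\int_\Omega\rho\abs\vel^2-\rho_k\abs{\vel_k}^2\dx+h\Diss+(\mu,\varphi-\varphi_k),\label{eq:e1}\\
(\mu,\varphi-\varphi_k)&\ge E_\free(\varphi)-E_\free(\varphi_k),\label{eq:e2}\\
(1-\abs m)\abs{(\mu,1)}&\le(\mu,\varphi-\varphi_k)+\norm{P_0\mu}_1+C,\label{eq:e3}\\
\norm{P_0\mu}_p&\le C_p(1+\norm{\nabla\varphi_k}_2)\Diss^{1/2}.\label{eq:e4}
\end{align}
\end{lemma}

\begin{proof}
Insert $\Psi=U$ and $\zeta=\theta=\mu-\delta b_-\abs\vel^2/2$. The convective term cancels against the second part of $-h(\jj,\nabla\theta)$, because $(\vel\otimes\jj):\nabla\vel=\jj\cdot\nabla\abs\vel^2/2$. Furthermore, $(a(\varphi_k)\nabla\mu,\vel)-(\jj,\nabla\mu)=\delta(\mj(\varphi_k)\nabla\mu,\nabla\mu)$ and $b_-(\varphi-\varphi_k)=\rho-\rho_k$. Hence \eqref{eq:e1} follows from
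\[
(\rho\vel-\rho_k\vel_k)\cdot\vel-(\rho-\rho_k)\frac{\abs\vel^2}2=\frac12\big(\rho\abs\vel^2-\rho_k\abs{\vel_k}^2+\rho_k\abs{\vel-\vel_k}^2\big).
\]

Inequality \eqref{eq:e2} is \eqref{eq:Rconv} with $g=\mu+\kappa\varphi_k$ and $\xi=\varphi_k$, combined with $2(\varphi_k,\varphi-\varphi_k)\le\norm\varphi_2^2-\norm{\varphi_k}_2^2$. Choosing instead the constants $\xi=\pm1$ and using that $F_0$, $\varphi$, and $\varphi_k$ are bounded, we get
\[
\abs{(\mu,1)}\le(\mu,\varphi)+C=(\mu,\varphi-\varphi_k)+m(\mu,1)+(P_0\mu,\varphi_k)+C,
\]
which implies \eqref{eq:e3}.

In Model~I, \eqref{eq:e4} follows from \eqref{eq:coercive} and the Sobolev--Poincar\'e inequality. In Model~II, let $q\in\rmL^\infty(\Omega)$, and let $z$ solve $-\Delta z=P_0q$, $\partial_\n z=0$. Since $p'>d$, \eqref{T:Neum} gives $\norm{\nabla z}_{\rmH^1}+\norm{\nabla z}_\infty\le C_p\norm q_{p'}$. Thus $\bpsi=\nabla z/a(\varphi_k)$ belongs to $\rmH^1_\n(\Omega)$, and \eqref{eq:S1} with $\Psi=(\bpsi,0)$ yields
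\[
(P_0\mu,q)=(\nabla\mu,\nabla z)=-B_{\varphi_k}(U,\Psi)\le C_p\norm U_X(1+\norm{\nabla\varphi_k}_2)\norm q_{p'}.
\]
Duality and \eqref{eq:coercive} finish the proof.
\end{proof}

\begin{lemma}\label{lem:step}
System \eqref{eq:S1}--\eqref{eq:S2} has a solution. It satisfies $\mean\varphi=m$ and, for all admissible $p$,
\begin{gather}
E(\vel,\varphi)+h\Diss\le E(\vel_k,\varphi_k),\label{eq:energy_k}\\
\norm\mu_p+\norm\varphi_{\rmW^{2,p}}+\norm{f(\varphi)}_p\le C_p\big(1+(1+\norm{\nabla\varphi_k}_2)\Diss^{1/2}\big).\label{eq:reg_k}
\end{gather}
\end{lemma}

\begin{proof}
In Model~I, we apply \eqref{T:Brouwer} to $\mathcal P$ on $X_N\times W_N$. In Model~II, \eqref{eq:S1} determines $U$ as a linear function of $\theta$ by the Lax--Milgram theorem, and we apply \eqref{T:Brouwer} on $W_N$ to the left-hand side of \eqref{eq:S2}. In both cases, the map is continuous by Lemma~\ref{lem:R}, and its pairing with the unknown is $\mathcal P(U,\theta)[U,\theta]$.

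Suppose that this pairing is nonpositive. Then \eqref{eq:e1} and \eqref{eq:e2} give \eqref{eq:energy_k}. As $E$ is bounded from below, this bounds $\Diss$, hence $\norm U_X$, and by \eqref{eq:e4} also $\norm{P_0\mu}_1$. Moreover, \eqref{eq:e1} gives $(\mu,\varphi-\varphi_k)\le\frac\delta2(\rho_k\vel_k,\vel_k)$, so \eqref{eq:e3} bounds $\mean\mu$. Consequently, $\theta$ is bounded in $\rmL^1(\Omega)$, and thus in $W_N$. By \eqref{T:Brouwer} a solution exists, and it satisfies \eqref{eq:energy_k}.

Taking $\zeta=1$ in \eqref{eq:S2} shows $\mean\varphi=m$. Therefore $(\mu,\varphi-\varphi_k)\le2\norm{P_0\mu}_1$, and \eqref{eq:reg_k} follows from \eqref{eq:e3}, \eqref{eq:e4}, and \eqref{eq:Rp}.
\end{proof}

\subsection{Limit Passage in the Phase Field}\label{sub:limit}

This subsection applies to both models. We iterate Lemma~\ref{lem:step}, starting from $(\vel_0,\varphi_0)$, where $\vel_0=0$ in Model~II. For $y\in\{U,\vel,\mu,\varphi,\jj,\Diss\}$, let $y^N(t)$ be the result of the $k$-th step if $(k-1)h<t\le kh$. We set $\vel^N(0)=\vel_0$ and $\varphi^N=\varphi_0$ on $(-h,0]$, and we write
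\[
\varphi^N_h(t)=\varphi^N(t-h),\qquad E^N(t)=E(\vel^N(t),\varphi^N(t)).
\]
Summation of \eqref{eq:energy_k} gives
\begin{equation}\label{eq:energy_N}
E^N(t)+\int_{s_N}^{t_N}\Diss^N\dtau\le E^N(s)\qquad\text{for }0\le s\le t.
\end{equation}
Hence $\norm{\varphi^N(t)}_{\rmH^1}+\delta\norm{\vel^N(t)}_2\le C$ and $\int_0^\infty\Diss^N\dt\le C$. By \eqref{eq:reg_k}, for every admissible $p$,
\begin{equation}\label{eq:bounds}
\big(\mu^N,f(\varphi^N),\varphi^N\big)\ \text{ is bounded in }\ \rmL^2_\uloc\big(\rmL^p(\Omega)\times\rmL^p(\Omega)\times\rmW^{2,p}_\Neum(\Omega)\big).
\end{equation}
We pass to subsequences without relabeling. In view of \eqref{eq:coercive} and \eqref{eq:bounds}, we may assume
\begin{align*}
U^N&\wto U&&\text{in }\rmL^2(0,\infty;X),&\jj^N&\wto\jj&&\text{in }\rmL^2(Q)^d,\\
\mu^N&\wto\mu&&\text{in }\rmL^2(0,T;\rmL^p(\Omega)),&\delta\nabla\mu^N&\wto\delta\nabla\mu&&\text{in }\rmL^2(Q)^d,
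\end{align*}
with $\mu\in\rmL^2_\uloc(\rmL^p(\Omega))$. Here, the limit does not depend on $p$.

\head{Compactness.}
Summation of \eqref{eq:S2} shows that Lemma~\ref{lem:time} applies to $\varphi^N$ with $Y=\rmH^1(\Omega)$, $Y_N=W_N$, and $G^N[\zeta]=(\jj^N,\nabla\zeta)$. Together with the $\rmH^1$-bound and Rellich's theorem, it provides $\varphi\in\BCw(\rmH^1(\Omega))$ with $\varphi(0)=\varphi_0$ and $\abs\varphi\le1$ such that
\begin{gather}
\varphi^N(t)\to\varphi(t)\quad\text{weakly in }\rmH^1(\Omega)\text{ and strongly in }\rmL^2(\Omega),\text{ for all }t\ge0,\label{eq:every_t}\\
\int_Q\varphi\partial_t\zeta+\jj\cdot\nabla\zeta\dtx=0\quad\text{for all }\zeta\in\rmC_0^\infty((0,\infty);\rmH^1(\Omega)).\label{eq:phase}
\end{gather}
By dominated convergence, $\varphi^N\to\varphi$ in $\rmL^2(Q_T)$, and \eqref{eq:bounds} implies $\varphi\in\rmL^2_\uloc(\rmW^{2,p}_\Neum(\Omega))$. Since $\rmW^{2,p}(\Omega)$ embeds compactly in $\rmH^1(\Omega)$, we have $\norm y_{\rmH^1}\le\varepsilon\norm y_{\rmW^{2,p}}+C_\varepsilon\norm y_2$ for each $\varepsilon>0$. Therefore
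\begin{equation}\label{eq:strong}
\varphi^N\to\varphi\quad\text{and}\quad\varphi^N_h\to\varphi\qquad\text{in }\rmL^2(0,T;\rmH^1(\Omega))\text{ and a.e.~in }Q,
\end{equation}
where the second convergence follows from the first by continuity of translations. Now \eqref{T:prod} gives $\jj=a(\varphi)\vel-\delta\mj(\varphi)\nabla\mu$ and
\begin{equation}\label{eq:Blimit}
\int_0^TB_{\varphi^N_h}(U^N,\Psi^N)\dt\to\int_0^TB_\varphi(U,\Psi)\dt\quad\text{if }\Psi^N\to\Psi\text{ in }\rmL^2(0,T;X).
\end{equation}

\head{The singular term.}
By \eqref{eq:bounds}, $f(\varphi^N)$ is bounded in $\rmL^q(Q_T)$ for some $q>1$. As $\abs{f(\varphi^N)}\to\infty$ a.e.~on $\{\abs\varphi=1\}$, Fatou's lemma shows that this set is null. Hence $f(\varphi^N)\to f(\varphi)$ a.e., and in $\rmL^1(Q_T)$ by Vitali's theorem. Letting $N\to\infty$ in $\mu^N+\kappa\varphi^N_h=f(\varphi^N)-\Delta\varphi^N$ in the sense of distributions, we find
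\begin{equation}\label{eq:mu}
\mu=F'(\varphi)-\Delta\varphi\quad\text{a.e.~in }Q.
\end{equation}
In particular, $F'(\varphi)\in\rmL^2_\uloc(\rmL^p(\Omega))$, and \eqref{eq:phiclass} is established. It remains to treat the momentum equations and the energy inequality.

\subsection{Proof of Theorem \ref{thm:I}}\label{sub:I}

Since $\norm{\nabla\bpsi}_\infty\le C\norm\bpsi_{\rmH^3}$ and $\norm{\vel^N(t)}_2\le C$, the functionals
\[
G^N[\bpsi]=b_-(\vel^N\otimes\jj^N,\nabla\bpsi)-B_{\varphi^N_h}(\vel^N,\bpsi)-(a(\varphi^N_h)\nabla\mu^N,\bpsi)
\]
are bounded in $\rmL^2(0,\infty;Y')$ for $Y=\rmH^3_0(\Omega)^d$. We may assume $G^N\wto G$ in this space. By summation of \eqref{eq:S1}, Lemma~\ref{lem:time} applies to $y^N=\rho(\varphi^N)\vel^N$ with $Y_N=X_N$ and $y_0=\rho(\varphi_0)\vel_0$. Let $y$ be the limit.

From \eqref{eq:every_t} and \eqref{T:prod}, we get $\vel^N(t)\wto y(t)/\rho(\varphi(t))$ in $\rmL^2(\Omega)^d$ for every $t$. Thus $y/\rho(\varphi)$ is a representative of $\vel$, which we use from now on. It satisfies $\vel(0)=\vel_0$. It lies in $\BCw(\rmL^2(\Omega)^d)$ by \eqref{T:prod}, as $\varphi$ is continuous with values in $\rmL^2(\Omega)$. Since $\rmL^2(\Omega)$ embeds compactly in $\rmH^{-1}(\Omega)$, we have $\vel^N(t)\to\vel(t)$ in $\rmH^{-1}(\Omega)^d$ for every $t$. Dominated convergence then yields
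\begin{equation}\label{eq:vstrong}
\norm{\vel^N-\vel}_{\rmL^2(Q_T)}^2\le\norm{\vel^N-\vel}_{\rmL^2(0,T;\rmH^{-1})}\norm{\vel^N-\vel}_{\rmL^2(0,T;\rmH^1_0)}\to0.
\end{equation}
Consequently, $\vel^N\otimes\jj^N\wto\vel\otimes\jj$ in $\rmL^1(Q_T)$. The other terms of $G^N$ converge by \eqref{eq:Blimit} and \eqref{T:prod}. The last identity of Lemma~\ref{lem:time} therefore reads
\begin{equation}\label{eq:momI}
\int_0^\infty-(\rho\vel,\partial_t\bpsi)-b_-(\vel\otimes\jj,\nabla\bpsi)+B_\varphi(\vel,\bpsi)+(a(\varphi)\nabla\mu,\bpsi)\dt=0
\end{equation}
for all $\bpsi\in\rmC_0^\infty(Q)^d$.

We now define $\lambda\in\rmL^2_\uloc(\rmL^2(\Omega))$ by \eqref{eq:lambda}, so that the second equation of \eqref{eq:I} holds. The fourth is \eqref{eq:mu}. We have $b_-\jj=\rho\vel+\J$, and integration by parts gives
\begin{align*}
B_\varphi(\vel,\bpsi)+(a(\varphi)\nabla\mu,\bpsi)&=(\Str,\nabla\bpsi)-(\lambda,\nabla\cdot\bpsi)+(\varphi\nabla\mu,\bpsi),\\
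(\jj,\nabla\zeta)&=(\varphi\vel-\mj\nabla\mu,\nabla\zeta)-(\mr(\mu+\alpha\lambda),\zeta).
\end{align*}
Hence \eqref{eq:momI} and \eqref{eq:phase} are \eqref{eq:Ia} and \eqref{eq:Ib}. The energy inequality is shown in Subsection~\ref{sub:energy}.\qed

\subsection{Proof of Theorem \ref{thm:II}}\label{sub:II}

Write $U=(\uel,\omega)$ and define $\lambda=(\omega-\mu)/\alpha$. Then $\lambda\in\rmL^2_\uloc(\rmL^p(\Omega))$, and \eqref{eq:mu} is the fourth equation of \eqref{eq:II}. As $b_-\jj=\rho\uel$, identity \eqref{eq:IIb} follows from \eqref{eq:phase} by an integration by parts. By \eqref{eq:S1},
\begin{equation}\label{eq:StokesN}
B_{\varphi^N_h}(U^N,\Psi)=-(a(\varphi^N_h)\nabla\mu^N,\bpsi)\quad\text{for all }\Psi=(\bpsi,\chi)\in X,\ t>0.
\end{equation}
For $\Psi=(0,\zeta(t))$, we obtain $\int_0^\infty B_\varphi(U,(0,\zeta))\dt=0$ from \eqref{eq:Blimit}. Subtracting \eqref{eq:phase} from this identity gives \eqref{eq:IIc}.

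Finally, let $\bpsi\in\rmC_0^\infty((0,\infty);\rmW^{1,p'}_\n(\Omega))$. This function is bounded because $p'>d$. Hence \eqref{eq:strong} implies $\bpsi/\rho(\varphi^N_h)\to\bpsi/\rho$ in $\rmL^2(0,T;\rmH^1_\n(\Omega))$. For $\Psi=(\bpsi/\rho(\varphi^N_h),0)$, the right-hand side of \eqref{eq:StokesN} equals $(\mu^N,\nabla\cdot\bpsi)/b_-$. Using \eqref{eq:Blimit} and $\mu=\omega-\alpha\lambda$, we conclude
\[
\int_0^\infty B_\varphi\big(U,(\bpsi/\rho,0)\big)\dt=\frac1{b_-}\int_Q\mu\nabla\cdot\bpsi\dtx=\int_Q\beta\lambda\nabla\cdot\bpsi-\frac1{b_-}\nabla\omega\cdot\bpsi\dtx.
\]
This is \eqref{eq:IIa}, since $\frac1{\alpha\rho}+\frac1{b_-}=\frac\varphi\rho$. The energy inequality is shown next.\qed

\subsection{Energy Inequality}\label{sub:energy}

By \eqref{eq:strong} and \eqref{eq:vstrong}, we may assume that $\varphi^N(s)\to\varphi(s)$ in $\rmH^1(\Omega)$ and $\delta\vel^N(s)\to\delta\vel(s)$ in $\rmL^2(\Omega)^d$ for almost all $s$. For $s=0$, this holds by construction. As $F$ is continuous on $[-1,1]$, it follows that $E^N(s)\to E(\vel(s),\varphi(s))$ for all these $s$.

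For every $t$, we have \eqref{eq:every_t} and, in Model~I, $\rho(\varphi^N(t))^{1/2}\vel^N(t)\wto\rho(\varphi(t))^{1/2}\vel(t)$ by \eqref{T:prod}. Hence $E(\vel(t),\varphi(t))\le\liminf_NE^N(t)$.

Now let $0<\varepsilon<t-s$, so that $(s+\varepsilon,t)\subset(s_N,t_N)$ for large $N$. The integral of $\Diss^N$ over $(s+\varepsilon,t)$ is a sum of squared $\rmL^2$-norms of weakly convergent sequences, again by \eqref{T:prod}. It is therefore lower semicontinuous. Letting $N\to\infty$ in \eqref{eq:energy_N} and then $\varepsilon\to0$, we arrive at
\[
E(\vel(t),\varphi(t))+\int_s^t\Diss_\varphi(U,\mu)\dtau\le E(\vel(s),\varphi(s)).
\]
In Model~II, this is the inequality of Definition~\ref{def:II}. In Model~I, it is the inequality of Definition~\ref{def:I}, because $(\nabla\cdot\vel)^2/(\alpha^2\mr)=\mr(\mu+\alpha\lambda)^2$. This completes the proofs of Theorems~\ref{thm:I} and~\ref{thm:II}.

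\begin{thebibliography}{99}

\bibitem{Abels}
H.~Abels.
Existence of weak solutions for a diffuse interface model for viscous, incompressible fluids with general densities.
{\em Comm. Math. Phys.}, 289:45--73, 2009.

\bibitem{ADG}
H.~Abels, D.~Depner, and H.~Garcke.
Existence of weak solutions for a diffuse interface model for two-phase flows of incompressible fluids with different densities.
{\em J. Math. Fluid Mech.}, 15:453--480, 2013.

\bibitem{AGG}
H.~Abels, H.~Garcke, and G.~Gr\"un.
Thermodynamically consistent, frame indifferent diffuse interface models for incompressible two-phase flows with different densities.
{\em Math. Models Methods Appl. Sci.}, 22:1150013, 2012.

\bibitem{AGW}
H.~Abels, H.~Garcke, and J.~Wittmann.
Diffuse interface models for two-phase flows with phase transition: Modeling and existence of weak solutions.
arXiv:2505.05383, 2025.

\bibitem{AW}
H.~Abels and M.~Wilke.
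Convergence to equilibrium for the Cahn--Hilliard equation with a logarithmic free energy.
{\em Nonlinear Anal.}, 67:3176--3193, 2007.

\bibitem{Aki}
G.~L. Aki, W.~Dreyer, J.~Giesselmann, and C.~Kraus.
A quasi-incompressible diffuse interface model with phase transition.
{\em Math. Models Methods Appl. Sci.}, 24:827--861, 2014.

\bibitem{BE}
J.~F. Blowey and C.~M. Elliott.
The Cahn--Hilliard gradient theory for phase separation with non-smooth free energy. Part I: Mathematical analysis.
{\em European J. Appl. Math.}, 2:233--280, 1991.

\bibitem{BS}
H.~Brezis and W.~A. Strauss.
Semi-linear second-order elliptic equations in $L^1$.
{\em J. Math. Soc. Japan}, 25:565--590, 1973.

\bibitem{DL}
G.~Duvaut and J.-L. Lions.
{\em Inequalities in Mechanics and Physics}.
Springer, 1976.

\bibitem{ES}
C.~M. Elliott and A.~M. Stuart.
The global dynamics of discrete semilinear parabolic equations.
{\em SIAM J. Numer. Anal.}, 30:1622--1663, 1993.

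\bibitem{Evans}
L.~C. Evans.
{\em Partial Differential Equations}.
American Mathematical Society, second edition, 2010.

\bibitem{Eyre}
D.~J. Eyre.
Unconditionally gradient stable time marching the Cahn--Hilliard equation.
{\em Mater. Res. Soc. Symp. Proc.}, 529:39--46, 1998.

\bibitem{FFHL}
M.~Fei, X.~Fei, D.~Han, and Y.~Liu.
Weak solutions and incompressible limit of a quasi-incompressible Navier--Stokes/Cahn--Hilliard model for viscous two-phase flows.
arXiv:2508.08090, 2025.

\bibitem{FFLW}
M.~Fei, X.~Fei, Y.~Liu, and H.~Wu.
Global weak solutions to a diffuse-interface model for quasi-incompressible two-phase flows with unmatched densities and singular potential.
arXiv:2604.26660, 2026.

\bibitem{GMP}
J.~Giesselmann, C.~Makridakis, and T.~Pryer.
Energy consistent discontinuous Galerkin methods for the Navier--Stokes--Korteweg system.
{\em Math. Comp.}, 83:2071--2099, 2014.

\bibitem{Grisvard}
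P.~Grisvard.
{\em Elliptic Problems in Nonsmooth Domains}.
Pitman, 1985.

\bibitem{HS}
D.~Han and S.~Sarkar.
A quasi-incompressible Cahn--Hilliard--Darcy model for two immiscible fluids in porous media.
arXiv:2607.04060, 2026.

\bibitem{HW}
D.~Han and X.~Wang.
A second order in time, uniquely solvable, unconditionally stable numerical scheme for Cahn--Hilliard--Navier--Stokes equation.
{\em J. Comput. Phys.}, 290:139--156, 2015.

\bibitem{Juengel}
A.~J\"ungel.
The boundedness-by-entropy method for cross-diffusion systems.
{\em Nonlinearity}, 28:1963--2001, 2015.

\bibitem{LT}
J.~Lowengrub and L.~Truskinovsky.
Quasi-incompressible Cahn--Hilliard fluids and topological transitions.
{\em Proc. R. Soc. Lond. A}, 454:2617--2654, 1998.

\bibitem{Stange}
J.~Stange.
On a bulk-surface Navier--Stokes--Cahn--Hilliard model: Existence of weak solutions and asymptotic limits.
arXiv:2608.24647, 2026.

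\end{thebibliography}

\end{document}
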